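# A short proof of the Faddeev–Takhtajan eigenfunction expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the eigenfunction expansion theorem for the operator $H=U+U^{-1}+V$, the $q$-deformed Kontorovich–Lebedev transform. The sandwiched resolvent $V^{1/2}(H-z)^{-1}V^{1/2}$ is conjugate, by a bounded Fourier multiplier, to the fixed operator $V(1+V)^{-1}$. The addition formula for $\cosh$ shows that its jump across the spectrum has rank one, and the theorem follows. We also compute the deficiency indices of $U+U^{-1}+V$ on its usual domain of Gaussians. They vanish exactly when $b\le 1$, where $q=e^{\pi ib^2}$.

## 1. Introduction

### 1.1. The theorem

Fix $b>0$ and put
$$a=\tfrac12(b+b^{-1}),\qquad \lambda(k)=2\cosh (2\pi bk),\qquad \rho(k)=4\sinh(2\pi bk)\sinh(2\pi k/b).$$
In the notation of [FT], $\omega=i/(2b)$, $\omega'=ib/2$ and $\omega''=ia$. The Fourier transform is $\hat\psi(p)=\int\psi(x)e^{-2\pi ipx}dx$. Inner products are linear in the first argument.

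On $L^2(\mathbb R)$ let $U\psi(x)=\psi(x+ib)$ and $V\psi(x)=e^{2\pi bx}\psi(x)$. The operator $H_0=U+U^{-1}$ multiplies $\hat\psi(p)$ by $\lambda(p)$. Put $A=V^{1/2}=e^{\pi bx}$.

Let $H$ be the form sum of $H_0$ and $V$. This is the self-adjoint operator of the closed form $\|H_0^{1/2}\psi\|^2+\|A\psi\|^2$ on $D(H_0^{1/2})\cap D(A)$. It equals $H_0+V$ on $D(H_0)\cap D(V)$, and
$$D(H^{1/2})\subset D(A),\qquad \|H^{1/2}\psi\|^2\ge 2\|\psi\|^2+\|A\psi\|^2. \tag{1}$$

For $|\operatorname{Im}z|<a$, the modular quantum dilogarithm and its symmetric normalization are
$$\gamma(z)=\exp\left(\frac14\int_{\mathbb R+i\delta}\frac{e^{2itz}}{\sinh(bt)\sinh(t/b)}\frac{dt}{t}\right),\qquad s(z)=e^{-i(\beta+\pi z^2)/2}\gamma(z),$$
where $\delta>0$ is small and $\beta=\frac{\pi}{12}(b^2+b^{-2})$. For real $k$, the scattering solution of [FT] is
$$\varphi(x,k)=\int_{\mathbb R+i\sigma}s(p+k-ia)\,s(p-k-ia)\,e^{2\pi ipx}\,dp,\qquad 0<\sigma<a. \tag{2}$$
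The product of the two $s$-factors is Kashaev's wave function $e^{-i\beta-\pi ik^2-\pi i(p-ia)^2}\gamma(p+k-ia)\gamma(p-k-ia)$. By (5) below, the integral converges and does not depend on $\sigma$.

**Theorem 1** ([FT, Theorem 1]). *For every $b>0$ the following hold.*

*(i) The transform*
$$(\mathscr U\psi)(k)=\int_{\mathbb R}\psi(x)\varphi(x,k)\,dx$$
*converges absolutely for $\psi$ in the dense subspace $\operatorname{Ran}A$. It extends to a unitary operator from $L^2(\mathbb R)$ onto $\mathscr H_0=L^2([0,\infty),\rho(k)dk)$. Moreover $\rho(k)=|M(k)|^{-2}$, where $M(k)=e^{i(\beta+\pi/4)-2\pi ik(k-ia)}\gamma(2k-ia)$.*

*(ii) The operator $\mathscr UH\mathscr U^{-1}$ is multiplication by $\lambda(k)$. Hence $H$ has simple, purely absolutely continuous spectrum $[2,\infty)$.*

The subspace $\operatorname{Ran}A$ contains all compactly supported $L^2$ functions. It also contains the domain used in [FT],
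$$\mathscr D=\operatorname{span}\{x^ne^{-x^2+cx}: n\ge0,\ c\in\mathbb C\}.$$

### 1.2. Earlier proofs

Kashaev [Ka] found the eigenfunctions and stated orthogonality and completeness as distributional identities. Derkachov and Faddeev [DF, Appendix] derived these identities in detail, using Ramanujan-type integral evaluations for $\gamma$.

Faddeev and Takhtajan [FT] proved the Hilbert space theorem; see also the exposition [T]. Their proof has the following steps:

- continue $\varphi$ to complex $x$ and $k$, and estimate it by steepest descent;
- construct and estimate Jost solutions;
- prove by the Phragmén–Lindelöf theorem that a Casorati determinant is constant;
- verify a distributional equation for the resolvent kernel, and bound that kernel in three regions;
- apply Stone's formula.

Schrader and Shapiro [SS] proved unitarity of the $b$-Whittaker transform, the analogue of $\mathscr U$ in arbitrary rank. They use Baxter operators, the pentagon identity, and integral identities derived from it.

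### 1.3. What is new

We replace everything before Stone's formula by one identity between bounded operators,
$$A\,(H-\lambda(k))^{-1}A=w_k\,\frac{V}{1+V}\,w_k^{-1},$$
where $w_k$ is an explicit Fourier multiplier. It follows by applying $H-\lambda(k)$ to a Gaussian times a shift of $w_k$. The right side is visibly continuous up to the spectrum, and its jump is elementary.

The proof needs no Jost solutions, no Casorati determinant, and no asymptotics or analytic continuation of $\varphi$. It uses neither the pentagon identity nor the evaluation of any integral containing $\gamma$. The three elementary properties of $s$ that it needs are derived in Section 2.

The same computation settles which self-adjoint operator Theorem 1 concerns.

**Theorem 2.** *Let $H_{\min}$ be $H_0+V$ restricted to $\mathscr D$. Its Friedrichs extension is $H$. Both of its deficiency indices equal the number of odd integers $n$ with $|n|<b^2$.*

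Thus for $b\le1$ the operator $H$ is the unique self-adjoint extension of $H_{\min}$, as asserted in [FT, §4]. For $b>1$ that assertion fails and an extension must be chosen. Our choice loses nothing: statement (ii) determines $H$, so the form sum is the only extension for which Theorem 1 holds. To my knowledge Theorem 2 is new. It is not used in the proof of Theorem 1.

**Borrowed ideas.** Kashaev and Mariño [KM] invert certain operators with discrete spectrum by factoring out a half-power of an exponential on each side and conjugating by quantum dilogarithms. Lemma 3 adapts this idea to include the spectral parameter. The cancellation in Lemma 4 is the one behind Kato's rank-one commutator of two hyperbolic tangents [Kt]; see also [HK, §3]. Stone's formula and the final surjectivity argument are standard and also appear in [FT].

## 2. Preliminaries

### 2.1. The function $s$

The function $s$ is holomorphic and zero-free in $|\operatorname{Im}z|<a$, and has the following well-known properties:
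$$s(-z)=1/s(z),\qquad \overline{s(z)}=s(-\bar z), \tag{3}$$
$$s(z+ic/2)=2\cosh(\pi cz)\,s(z-ic/2)\qquad(c=b\text{ or }c=1/b), \tag{4}$$
$$|s(x+iy)|\asymp e^{\pi y|x|}\quad\text{uniformly on closed substrips.} \tag{5}$$
Here $\asymp$ means that the ratio lies between two positive constants. Equation (4) also continues $s$ meromorphically to the plane.

To verify these, let $L=\log\gamma$ be the defining integral. The substitution $t\mapsto-t$ and the residue at $0$ give $L(z)+L(-z)=i\beta+i\pi z^2$. Conjugation gives $\overline{L(z)}=-L(\bar z)$. This proves (3). For $z>0$, the residues at $t=\pi inc$, $n\ge1$, give
$$L(z+ic/2)-L(z-ic/2)=-\frac12\int_{\mathbb R+i\delta}\frac{e^{2itz}\,dt}{t\sinh(t/c)}=\log(1+e^{-2\pi cz}),$$
which proves (4). Finally, $|L(x+iy)|\le Ce^{-2\delta x}$ on closed substrips. This proves (5) for $x\ge0$, and (3) gives the case $x\le 0$.

### 2.2. The momentum representation

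From now on we identify a vector with its Fourier transform, a function of $p$.

Call a function *tame* on a closed horizontal strip if it is holomorphic on a slightly larger strip and is $O(e^{-\epsilon(\operatorname{Re}p)^2})$ there for some $\epsilon>0$. Suppose $u$ is tame on the strip between $\mathbb R$ and $\mathbb R+iy$. Shifting the contour in the inverse Fourier integral gives
$$u\in D(e^{2\pi yx}),\qquad (e^{2\pi yx}u)(p)=u(p+iy). \tag{6}$$
So $V$ shifts the argument by $ib$, and $A$ shifts it by $ib/2$.

### 2.3. The multiplier $w_k$

For $0\le\operatorname{Im}k\le\frac1{2b}$ define
$$w_k(p)=s\big(p+k-\tfrac i{2b}\big)\,s\big(p-k+\tfrac i{2b}\big).$$
This function is holomorphic and zero-free for $|\operatorname{Im}p|<\frac b2+\operatorname{Im}k$. By (5), on closed substrips,
$$|w_k(p)|\asymp e^{2\pi \operatorname{Im}p\,|\operatorname{Re}p|}. \tag{7}$$
For real $p$, (5) shows that $w_k^{\pm1}$ are bounded, locally uniformly in $k$. They are also pointwise continuous in $k$. Put
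$$\Pi=(1+V^{-1})^{-1}=\tfrac12+\tfrac12\tanh(\pi bx),\qquad B_k=w_k\,\Pi\, w_k^{-1}.$$
By dominated convergence, the bounded operators $B_k$ are strongly continuous in $k$ on the closed strip $0\le\operatorname{Im}k\le\frac1{2b}$.

## 3. The sandwiched resolvent and its jump

**Lemma 3.** *Let $0<\operatorname{Im}k\le\frac1{2b}$, so that $z=\lambda(k)\notin[2,\infty)$. Then $A(H-z)^{-1}Af=B_kf$ for all $f\in D(A)$.*

*Proof.* By (1), $K=AH^{-1/2}$ is bounded. On $D(A)$, the left side agrees with the bounded operator $K\,H(H-z)^{-1}K^*$. It therefore suffices to check the identity on a subset of $D(A)$ whose span is dense in $L^2$.

By (4) with $c=b$, for real $p$,
$$\frac{w_k(p+ib/2)}{w_k(p-ib/2)}=4\sinh\big(\pi b(p+k)\big)\sinh\big(\pi b(p-k)\big)=\lambda(p)-z.$$
Let $\chi$ be tame on $|\operatorname{Im}p|\le b/2$, and set $u(p)=(w_k\chi)(p-ib/2)$. Then $u$ is tame on $0\le\operatorname{Im}p\le b$. By (6), $u\in D(H_0)\cap D(V)$, $Au=w_k\chi$, and
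$$\big((H-z)u\big)(p)=w_k(p+\tfrac{ib}2)\Big[\chi(p-\tfrac{ib}2)+\chi(p+\tfrac{ib}2)\Big]. \tag{8}$$

Now take $\chi=\chi_t$, where $\chi_t(p)=e^{-2\pi^2(p-t)^2}$ and $t\in\mathbb R$. Call the resulting vector $u_t$, and put
$$f_t=w_k(1+V^{-1})\chi_t,\qquad\text{that is,}\qquad f_t(p)=w_k(p)\big[\chi_t(p)+\chi_t(p-ib)\big].$$
By (6), $f_t\in D(A)$, and (8) says that $(H-z)u_t=Af_t$. Hence
$$A(H-z)^{-1}Af_t=Au_t=w_k\chi_t=B_kf_t .$$

In the variable $x$, the vector $(1+V^{-1})\chi_t$ is a constant multiple of $(1+e^{-2\pi bx})e^{-x^2/2}e^{2\pi itx}$. These vectors span a dense subspace, by injectivity of the Fourier transform on $L^1$. Since $w_k^{\pm1}$ are bounded, so do the $f_t$. ∎

For real $k$ put
$$\Phi_k(p)=s\big(p+k-\tfrac i{2b}\big)\,s\big(p-k-\tfrac i{2b}\big).$$
By (5), $|\Phi_k(p)|\asymp e^{-\pi|p|/b}$, locally uniformly in $k$. So $\Phi_k$ is a nonzero vector of $L^2$ that depends continuously on $k$. Also $\Phi_{-k}=\Phi_k$, and $\overline{\Phi_k(p)}=\Phi_k(-p)$ by (3).

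**Lemma 4.** *For real $k$ and $f\in L^2$,*
$$(B_k-B_{-k})f=\frac{2i}{b}\sinh\Big(\frac{2\pi k}b\Big)\,\langle f,\Phi_k\rangle\,\Phi_k .$$

*Proof.* We use the classical integral [GR, 3.981.1]
$$\frac12\tanh(\pi bx)=\lim_{\epsilon\to0}\frac1b\int_\epsilon^\infty\frac{\sin(2\pi xt)}{\sinh(\pi t/b)}\,dt=\lim_{\epsilon\to0}\int_{|t|>\epsilon}\frac{e^{2\pi ixt}\,dt}{2ib\sinh(\pi t/b)} .$$
The truncated integrals are bounded uniformly in $x$ and $\epsilon$ by the second mean value theorem, because $t/\sinh(\pi t/b)$ decreases and $(\sin t)/t$ has a bounded primitive. Hence $\Pi$ is the strong limit of $\frac12+T_\epsilon$, where $T_\epsilon$ has kernel
$$\frac{\mathbf 1_{|p-p'|>\epsilon}}{2ib\sinh(\pi(p-p')/b)} .$$

By (4) with $c=1/b$, and by (3),
$$w_k(p)=2\cosh\frac{\pi(p-k)}b\;\Phi_k(p),\qquad \frac1{w_k(p')}=w_k(-p')=2\cosh\frac{\pi(p'+k)}b\;\overline{\Phi_k(p')} .$$
The addition formula for $\cosh$ now gives
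$$\frac{w_k(p)}{w_k(p')}-\frac{w_{-k}(p)}{w_{-k}(p')}=-4\sinh\frac{2\pi k}b\,\sinh\frac{\pi(p-p')}b\;\Phi_k(p)\overline{\Phi_k(p')} .$$
The second $\sinh$ cancels the denominator of the kernel of $T_\epsilon$. Thus $w_kT_\epsilon w_k^{-1}-w_{-k}T_\epsilon w_{-k}^{-1}$ has kernel
$$\frac{2i}b\sinh\frac{2\pi k}b\;\Phi_k(p)\overline{\Phi_k(p')}\;\mathbf 1_{|p-p'|>\epsilon}.$$
As $\epsilon\to0$, these operators converge strongly to $B_k-B_{-k}$, while their kernels converge in $L^2(\mathbb R^2)$ to the claimed rank-one kernel. ∎

## 4. Proof of Theorem 1

**The transform.** Take $\sigma=b/2$ in (2). This shows that $e^{\pi bx}\varphi(x,k)$ is the inverse Fourier transform of $\Phi_k$. It therefore lies in $L^2$, and it is real because $\overline{\Phi_k(p)}=\Phi_k(-p)$. So for $\psi=Af$ the integral defining $\mathscr U\psi$ converges absolutely, and
$$(\mathscr U\psi)(k)=\langle f,\Phi_k\rangle. \tag{9}$$

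**The spectral measure.** For the same $\psi$, Lemma 3 gives
$$\langle(H-\lambda(k))^{-1}\psi,\psi\rangle=\langle B_kf,f\rangle\qquad(0<\operatorname{Im}k\le\tfrac1{2b}).$$
For $k>0$ we have $\lambda'(k)>0>\lambda'(-k)$. Hence $\langle(H-z)^{-1}\psi,\psi\rangle$ extends continuously to $(2,\infty)$ from each half-plane. Its boundary value at $\lambda(k)$ is $\langle B_kf,f\rangle$ from above and $\langle B_{-k}f,f\rangle$ from below.

By Stone's formula, Lemma 4 and (9), the spectral measure of $\psi$ on $(2,\infty)$ is
$$\frac{\langle(B_k-B_{-k})f,f\rangle}{2\pi i}\,d\lambda(k)=\frac{\sinh(2\pi k/b)}{\pi b}\,|\mathscr U\psi(k)|^2\cdot4\pi b\sinh(2\pi bk)\,dk=|\mathscr U\psi(k)|^2\rho(k)\,dk .$$
There is no mass on $(-\infty,2]$. Indeed, (1) gives $H\ge2$, and it excludes the eigenvalue $2$ because $A$ is injective. So for every bounded Borel function $m$,
$$\langle m(H)\psi,\psi\rangle=\int_0^\infty m(\lambda(k))\,|\mathscr U\psi(k)|^2\rho(k)\,dk. \tag{10}$$

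**Isometry and intertwining.** Taking $m=1$ shows that $\mathscr U$ extends to an isometry $L^2(\mathbb R)\to\mathscr H_0$. Then (10) holds for all $\psi$, and by polarization $\mathscr U^*m(\lambda)\mathscr U=m(H)$. Applying this to $m$ and to $|m|^2$ gives
$$\|m(\lambda)\mathscr U\psi-\mathscr Um(H)\psi\|^2=(1-2+1)\,\|m(H)\psi\|^2=0 .$$
Thus $m(\lambda)\mathscr U=\mathscr Um(H)$.

**Surjectivity.** Let $F\perp\operatorname{Ran}\mathscr U$. The range is invariant under every $m(\lambda)$, and $\lambda$ is injective on $[0,\infty)$. Therefore $\overline F\cdot\mathscr U\psi=0$ almost everywhere, for each $\psi$.

Given $k_0$, choose $f\in D(A)$ with $\langle f,\Phi_{k_0}\rangle\ne0$. By (9) and continuity, $\mathscr UAf$ has no zeros near $k_0$. So $F=0$ almost everywhere near $k_0$, and hence $F=0$. Thus $\mathscr U$ is unitary, and the intertwining relation gives (ii).

**The formula for $\rho$.** For $k>0$, the definitions give $|M(k)|=|s(2k-ia)|$. By (3) and both equations (4),
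$$|M(k)|^{-2}=\frac{s(2k+ia)}{s(2k-ia)}=4\cosh\Big(2\pi bk+\frac{\pi i}2\Big)\cosh\Big(\frac{2\pi k}b-\frac{\pi i}2\Big)=\rho(k).$$
This completes the proof of Theorem 1. ∎

## 5. Proof of Theorem 2

**Step 1: the vectors $u_t$ of Lemma 3 lie in the domain of the closure $\overline{H_{\min}}$.**

In the momentum representation, $\mathscr D$ contains $g_r(p)=e^{-\pi^2p^2-2\pi irp}$ for all real $r$. The map $r\mapsto g_r$ is continuous in the graph norm of $H_{\min}$, and that norm is $O(1+e^{2\pi br})$.

The function $e^{\pi^2p^2}u_t(p)$ is still tame on $0\le\operatorname{Im}p\le b$. Let $h$ be its inverse Fourier transform. Shifting the contour to $\operatorname{Im}p=-\epsilon$ and to $\operatorname{Im}p=b+\epsilon$ shows that $\int|h(r)|(1+e^{2\pi br})\,dr<\infty$. Hence the integral $u_t=\int h(r)g_r\,dr$ converges in the graph norm.

**Step 2: the Friedrichs extension.**

The proof of Theorem 1 used only two facts about the self-adjoint operator $H$: property (1), and equation (8) for the vectors $u_t$. The Friedrichs extension of $H_{\min}$ satisfies (1), because its form is a restriction of the form of $H$. It satisfies (8) for the $u_t$ by Step 1. So it too equals $\mathscr U^{-1}\lambda\,\mathscr U$, which is $H$.

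**Step 3: the deficiency indices.**

Since $H_{\min}\ge2$, both indices equal the dimension of
$$N=\Big\{\eta\in L^2:\ \int\eta\cdot(H_{\min}+2)\psi\,dp=0\ \text{ for all }\psi\in\mathscr D\Big\}.$$
Take $k=i/(2b)$, so that $\lambda(k)=-2$, and write $w=w_k$. Put $\xi(p)=\eta(p)w(p+ib/2)$. By (7), $\eta\in L^2$ if and only if $e^{-\pi b|p|}\xi\in L^2$. It suffices to show that $\eta\in N$ if and only if
$$\xi\in E:=\operatorname{span}\{e^{\pi np/b}: n\text{ odd},\ |n|<b^2\}.$$

First let $\xi=e^{\pi np/b}$ with $n$ odd and $|n|<b^2$. Then $\eta\in L^2$. For $\psi\in\mathscr D$, apply (8) to $\chi(p)=\psi(p+ib/2)/w(p)$, for which $u=\psi$. Shifting contours gives
$$\int\eta\cdot(H_{\min}+2)\psi\,dp=\int e^{\pi np/b}\Big[\chi(p-\tfrac{ib}2)+\chi(p+\tfrac{ib}2)\Big]dp=2\cos\frac{\pi n}2\int e^{\pi np/b}\chi(p)\,dp=0 .$$
So $\eta\in N$.

Conversely, let $\eta\in N$, and consider the entire function
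$$\Xi(t)=\int\xi(p)\,e^{-2\pi^2(p-t)^2}dp .$$
By Step 1, $\int\eta\cdot(H+2)u_t\,dp=0$ for real $t$. By (8), this says $\Xi(t+ib/2)+\Xi(t-ib/2)=0$. Hence $\Xi$ has a Laurent expansion
$$\Xi(t)=\sum_{n\text{ odd}}c_ne^{\pi nt/b}.$$
For real $r$ and $|y|\le b$,
$$|\Xi(r+iy)|\le Ce^{\pi b|r|}\int e^{-\pi b|p|}|\xi(p)|\;e^{\pi b|p-r|-2\pi^2(p-r)^2}dp=o\big(e^{\pi b|r|}\big)\qquad(r\to\pm\infty),$$
because the convolution of two $L^2$ functions vanishes at infinity. Cauchy's estimate $|c_n|\le e^{-\pi nr/b}\max_{|y|\le b}|\Xi(r+iy)|$ now gives $c_n=0$ for $|n|\ge b^2$. Thus $\Xi\in E$.

The map $\xi\mapsto\Xi$ multiplies each exponential by a nonzero constant, so it maps $E$ onto $E$. It is also injective on $e^{\pi b|p|}L^2$: the values of $\Xi$ on the imaginary axis determine the Fourier transform of $\xi(p)e^{-2\pi^2p^2}$. Therefore $\xi\in E$. ∎
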